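\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bo}{{\bf o}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bD}{{\bf D}}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}

\title{Nash equilibria on Hadamard manifolds:\\ a polynomial-time approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate Nash equilibria of monotone games on curved strategy sets
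are computed by a deterministic algorithm whose cost is polynomial in
the total dimension, in the diameter and in $\ln(1/\eps)$. Neither
smoothness nor strong monotonicity is required. Arbitrarily many
players may act on Euclidean spaces or on homogeneous Hadamard
manifolds from a fixed finite list, such as the Poincar\'e half-plane
or the cone of positive definite matrices of a given size. A bounded
number of further players may act on real, complex or quaternionic
hyperbolic spaces of any dimension. The same bound holds for monotone
variational inequalities and for fixed points of non-expansive maps.
Without monotonicity, coarse correlated equilibria of geodesic convex
games on analytic Hadamard manifolds of bounded dimension are computed
in time polynomial in the number of players and in $\ln(1/\eps)$. The
ellipsoid method is run in a linear space of vector fields, in which
the non-convex half-spaces of the manifold become linear inequalities.
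\end{abstract}

\tableofcontents

\section{Introduction}

Nash's theorem \cite{Nash} says that equilibria exist, but not how to
find them. Consider $n$ players with strategy sets $K_i$ and losses
$f_i:\bK=K_1\times\dots\times K_n\to\R$. A profile $\bp\in\bK$ is an
{\it $\eps$-Nash equilibrium} if
$$f_i(\bp)\le f_i(q_i,\bp_{-i})+\eps\quad\mbox{for all }q_i\in K_i,\
i\in\{1,\dots,n\}.$$
In Euclidean spaces there is a large class of games for which such
profiles are found in time polynomial in the dimension and in
$\ln(1/\eps)$. These are the monotone games, going back to Rosen
\cite{Rosen}, and the tool is the ellipsoid method; see Nemirovski, Onn
and Rothblum \cite{NOR}.

Krist\'aly \cite{K10,K14} proposed to treat non-convex strategy sets as
geodesic convex subsets of Riemannian manifolds $M_i$. On Hadamard
manifolds he characterized the Nash--Stampacchia equilibria as the
fixed points of a projected gradient map $A^{\bf f}_\alpha$. Under a
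hypothesis which makes this map a $(1-\rho)$-contraction, its iterates
locate the equilibrium at the rate $(1-\rho)^j$; see
\cite[Theorem 4.4]{K14}. Quantitative results for monotone problems on
manifolds were later obtained by Jordan, Lin and Vlatakis-Gkaragkounis
\cite{JLV}, Cai et al.\ \cite{Cai} and Hu et al.\ \cite{Hu}. All these
bounds grow like a power of $1/\eps$, or of a condition number such as
$1/\rho$.

The obstacle to a logarithmic bound is geometric. A first-order query at
$p$ confines the solution to a set $\{q:\langle\xi,\log_pq\rangle\le0\}$,
and such half-spaces are in general not convex; see \cite{KLLN}. For the
minimization of a single convex function, Rusciano \cite{Rus} showed
that few cuts suffice if one queries centerpoints, but gave no efficient
way to compute them. Criscitiello, Mart\'inez-Rubio and Boumal
\cite{CMB} asked for a Riemannian substitute of the ellipsoid method.
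They provided one in constant curvature, where a chart straightens all
geodesics. By Beltrami's theorem there is no such chart on any other
manifold. Games make this difficulty unavoidable: already for two
players on the hyperbolic plane, the space of profiles does not have
constant curvature.

The purpose of this paper is to overcome the obstacle for games. We
allow two kinds of players. Those of {\it type A} act on Euclidean
spaces, or on analytic Hadamard manifolds from a fixed finite list;
their number is arbitrary. Those of {\it type H} act on real, complex or
quaternionic hyperbolic spaces of arbitrary dimension; their number is
bounded by a fixed $k$. Precise definitions are given in \S\,2.4.

Our main result (Theorem \ref{main}) solves every bounded monotone
variational inequality on $\bK$ in
$${\rm poly}\big(\dim\bM,\ {\rm diam}\,\bK,\ \ln(1/\eps)\big)$$
operations, where $\bM=M_1\times\dots\times M_n$. It yields $\eps$-Nash
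equilibria of all Lipschitz monotone games on these spaces (Corollary
\ref{nash}) and approximate fixed points of non-expansive maps
(Corollary \ref{fixed}). For bounded strategy sets it replaces the
factor $1/\rho$ in the cost of Krist\'aly's iteration by a power of
$\ln(1/\rho)$. We know of no published algorithm with such a bound for
games on curved strategy sets.

A second result needs no monotonicity. For every geodesic convex game
with players of type A and strategy sets of bounded diameter, a coarse
correlated equilibrium is computed in time polynomial in $\dim\bM$ and
$\ln(1/\eps)$ (Theorem \ref{cce}). This is a Riemannian counterpart, for
coarse equilibria, of the theorem of Papadimitriou and Roughgarden
\cite{PR}.

Instead of searching for a point $q$, we search for the vector field
$p\mapsto\log_pq$, on which every cut is linear. Three facts make this
effective:
\begin{itemize}
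\item[(A)] {\it The fields nearly span a small space.} For a player of
type A, they lie within $\delta$ of a space of polylogarithmic
dimension, and these dimensions add over the players. For a player of
type H, positive multiples of them span a space of quadratic dimension.
See Proposition \ref{models}.
\item[(B)] {\it Barycenters answer every trial field.} A descent method
either finds an approximate zero of the field, or produces a linear
inequality which separates it from the true fields. See Proposition
\ref{test}.
\item[(C)] {\it The positive multipliers can be removed.} They are
symmetric in $p$ and $q$. Together with strong monotonicity, this forces
the output of the ellipsoid method to concentrate near one point. See
Theorem \ref{local}.
\end{itemize}

The general scheme is the `ellipsoid against hope' of \cite{PR}, as
developed by Farina and Pipis \cite{FP}, Daskalakis et al.\
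\cite{DFFPS} and Zhang et al.\ \cite{EVI}. The alternative `respond or
separate' in (B) is the semi-separation of \cite{DFFPS}. The closest
earlier work is that of Daskalakis, Farina and Zhang \cite{DFZ}. They
compute fixed points of $\ell_p$-contractions, for even $p$, by running
this scheme in a space of separable polynomial vector fields on $\R^d$.
Our contribution consists of the geometric ingredients (A)--(C) and of
the resulting theorems on manifolds.

The degree of our polynomial depends on $k$ and on the largest dimension
in the list. In particular, we do not settle the problem for positive
definite matrices whose size is part of the input.

Section \ref{prelim} collects the geometric and algorithmic tools.
Section \ref{linear} establishes (A) and (B). The main results are
proved in Section \ref{results}, and Section \ref{examples} contains
examples.

\section{Preliminaries: Hadamard manifolds, monotone vector fields and
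the ellipsoid method}\label{prelim}

\noindent 2.1. {\bf Elements from Riemannian geometry.} Let $M$ be a
Hadamard manifold with distance $d$. We write $\log_p=\exp_p^{-1}$, and
$\overline B(c,r)$ for closed balls. `Convex' always means geodesic
convex. We use the following standard facts; see \cite{BH,Kar}.

The map $\log_p$ is $1$-Lipschitz, and $d$ is convex on $M\times M$. The
function $\frac12d^2(\cdot,q)$ has gradient $-\log_pq$ at $p$, and its
Hessian is at least the identity. Given points $q_j$ and probability
weights $\lambda_j$, there is a unique {\it barycenter} $p$, defined by
$\sum_j\lambda_j\log_pq_j=0$. It depends continuously on the weights and
lies in every closed convex set containing the $q_j$.

If $C\subset M$ is non-empty, closed and convex, the metric projection
$P_C$ is single-valued and non-expansive. The function $d(\cdot,C)$ is
convex. At $x\notin C$ its gradient is the unit vector
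$e=-\log_xP_C(x)/d(x,C)$, and therefore
\begin{equation}\label{sep}
\langle e,\log_xq\rangle\le-d(x,C)\quad\mbox{for all }q\in C.
\end{equation}
A compact convex set is a retract of a closed ball, so Brouwer's theorem
applies to it. Products of Hadamard manifolds are Hadamard manifolds, on
which $\exp$ and $\log$ act componentwise.

\medskip
\noindent 2.2. {\bf Monotone vector fields.} Let $K\subset M$ be
non-empty, compact and convex, and let $V(p)\in T_pM$ for $p\in K$. No
continuity is assumed. Put
$$\Phi_V(p,q)=\langle V(p),\log_pq\rangle .$$
For $\mu\ge0$, the field $V$ is {\it $\mu$-monotone} if
$$\Phi_V(p,q)+\Phi_V(q,p)\le-\mu\,d^2(p,q)\quad\mbox{for all }p,q\in K,$$
and {\it monotone} if this holds with $\mu=0$; see \cite{LLM}. A point
$p^*\in K$ is a {\it solution} for $V$ if $\Phi_V(q,p^*)\le0$ for all
$q\in K$. This is the Minty form of the variational inequality. The
existence argument below is modelled on Debrunner and Flor \cite{DF}.

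\begin{proposition}\label{minty}
Every $\mu$-monotone field $V$ has a solution, and every solution $p^*$
satisfies
\begin{equation}\label{strong}
\Phi_V(q,p^*)\le-\mu\,d^2(q,p^*)\quad\mbox{for all }q\in K.
\end{equation}
\end{proposition}

\pf If there is no solution, finitely many of the relatively open sets
$\{p:\Phi_V(q_j,p)>0\}$ cover $K$. Let $\lambda_j$ be a subordinate
partition of unity. The map sending $p$ to the barycenter of the $q_j$
with weights $\lambda_j(p)$ has a fixed point $p$. Then
$$0<\sum_j\lambda_j(p)\Phi_V(q_j,p)\le-\Big\langle
V(p),\sum_j\lambda_j(p)\log_pq_j\Big\rangle=0,$$
which is absurd.

Now let $\gamma:[0,1]\to K$ be the geodesic from a solution $p^*$ to
$q$, and put $\chi(s)=\langle V(\gamma(s)),\dot\gamma(s)\rangle$. For
$0<s<1$ we have $-s\chi(s)=\Phi_V(\gamma(s),p^*)\le0$. Moreover,
$\mu$-monotonicity gives $\chi(1)\ge\chi(s)+\mu(1-s)d^2(q,p^*)$. Since
$\chi(1)=-\Phi_V(q,p^*)$, we obtain (\ref{strong}) by letting $s\to0$.
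\fin

Fix $o\in K$. If $V$ is monotone and $t>0$, the field
$V_t(p)=V(p)-t\log_po$ is $t$-monotone. Let $p(t)$ be a solution for
$V_t$.

\begin{proposition}\label{path}
Let $V$ be monotone, $\|V\|\le1$ and ${\rm diam}\,K\le R$. For
$0<t'\le t$ and $q\in K$,
$$d(o,p(t))\le\frac1t,\qquad d(p(t),p(t'))\le2R\Big(1-\frac{t'}t\Big),
\qquad\Phi_V(q,p(t))\le tR\,d(q,p(t)).$$
\end{proposition}

\pf The first inequality is (\ref{strong}) for $V_t$ with $q=o$. The
third follows from $\Phi_{V_t}(q,p(t))\le0$. For the second, let $q$ be
the midpoint of $p(t)$ and $p(t')$, and let $v=\log_qp(t)=-\log_qp(t')$.
By (\ref{strong}),
$$\langle V_t(q),v\rangle\le-t\|v\|^2,\qquad-\langle
V_{t'}(q),v\rangle\le-t'\|v\|^2.$$
Adding these, we get $(t+t')\|v\|^2\le(t-t')\langle\log_qo,v\rangle\le
(t-t')R\|v\|$. It remains to note that $d(p(t),p(t'))=2\|v\|$. \fin

\noindent 2.3. {\bf The ellipsoid method.} We need the following
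homogeneous form of a known statement; compare \cite{NOR,FP}. Linear
functionals on $\R^N$ carry the Euclidean norm.

\begin{proposition}\label{ellipsoid}
Let $N\ge2$ and $0<\eta\le A$. Suppose that, for each $z\in\R^N$, a
procedure returns a linear functional $h$ with $\|h\|\le A$ and
$h(z)\ge0$. After $S=O(N^2\ln(4A/\eta))$ calls and
${\rm poly}(N,\ln(4A/\eta))$ further operations, one obtains probability
weights $\lambda_s$ on the returned functionals $h_1,\dots,h_S$ such
that $\|\sum_s\lambda_sh_s\|\le\eta$.
\end{proposition}

\pf Run the ellipsoid method from the unit ball. Call the procedure at
the center $z_s$ and keep the half $\{z:h_s(z)\le h_s(z_s)\}$; if
$h_s=0$, stop and give it weight one. Each step multiplies the volume by
at most $e^{-1/(2N+2)}$; see \cite{GLS}. Perform
$S>2N(N+1)\ln(4A/\eta)$ steps.

Suppose that the convex hull of the $h_s$ is at distance more than
$\eta/2$ from the origin. Then there is a unit vector $e$ with
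$h_s(e)<-\eta/2$ for all $s$. On the ball of center $e/2$ and radius
$\eta/(4A)$, we have $h_s<0\le h_s(z_s)$ for all $s$. This ball is thus
contained in the last ellipsoid, whose volume is too small for that.

Hence $\min_\lambda\|\sum_s\lambda_sh_s\|\le\eta/2$. This explicit
convex program on a simplex is solved to within $\eta/2$ by the usual
ellipsoid method. \fin

\noindent 2.4. {\bf Strategy spaces and the model of computation.} We
fix once and for all a finite family $\mathcal F$ of pairs $(M,\Omega)$.
Here $M$ is a real-analytic Hadamard manifold, and $\Omega\subset M$ is
covered by the images of a compact set $\Omega_0$ under isometries of
$M$. Thus $\Omega$ may be any bounded set. If $M$ is homogeneous, then it
is analytic and we may take $\Omega=M$. Let $m$ be the largest dimension
occurring in $\mathcal F$.

Each strategy set $K_i\subset M_i$ is non-empty, compact and convex.
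Player $i$ is
\begin{itemize}
\item of {\it type A} if $M_i$ is a Euclidean space of any dimension, or
if $K_i\subset\Omega$ for some $(M_i,\Omega)\in\mathcal F$;
\item of {\it type H} if $M_i$ is a real, complex or quaternionic
hyperbolic space of any dimension, given in the projective model
recalled in the proof of Proposition \ref{models}.
\end{itemize}
The product $\bM$ carries the product metric, and a point $\bo\in\bK$ is
given. An {\it operation} is one of the following:
\begin{itemize}
\item a real arithmetic operation, a comparison, or an evaluation of an
elementary function;
\item an evaluation, on some $M_i$, of $\exp$, $\log$, parallel
transport along a geodesic, or $P_{K_i}$, tangent vectors being written
in orthonormal frames;
\item an evaluation of the vector field $V=(V_1,\dots,V_n)$ under
consideration.
\end{itemize}
All algorithms are deterministic. Constants and degrees of polynomials
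may depend on $\mathcal F$.

\section{Linear models of the logarithm map}\label{linear}

In this section we consider a single player and drop the index $i$. Put
$\psi(s)=\frac12s^2$ for type A and $\psi(s)=\frac12\cosh^2s$ for type
H. Then $\omega(s)=\psi'(s)/s$ equals $1$ and $\sinh(2s)/(2s)$,
respectively, so $\omega\ge1$. For $q\in M$ define
$$\Psi_q=\psi(d(\cdot,q)),\qquad X_q(p)=-{\rm grad}\,\Psi_q(p)
=\omega(d(p,q))\log_pq .$$
Fix $c\in K$ and $r\ge1$, with $r=1$ for type H, and set
$$D=K\cap\overline B(c,r),\qquad G=\psi'(r)+1,\qquad B=\overline
B(c,2G).$$
Note that $G\ge r+1$. There is a constant $\zeta\ge1$, depending only on
$\mathcal F$ and $r$, such that
\begin{equation}\label{hess}
{\rm id}\le{\rm Hess}\,\Psi_q\le\zeta\,{\rm id}\quad\mbox{on $B$, for
all }q\in\overline B(c,r).
\end{equation}
The lower bound holds since $\psi''\ge1$, $\omega\ge1$ and the curvature
is non-positive. For type A, the upper bound is trivial in the Euclidean
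case and follows from the compactness of $\Omega_0$ otherwise. For type
H the curvature is at least $-4$, and the Hessian comparison theorem
gives ${\rm Hess}\,\Psi_q\le\cosh(2d(\cdot,q))\,{\rm id}$. Since
$X_q(q)=0$, relation (\ref{hess}) implies $\|X_q\|\le3G\zeta$ on $B$.

\begin{definition}\rm
A {\it $\delta$-model} of size $N$ and bound $\Lambda$ is a family of
linear maps $T_p:\R^N\to T_pM$, $p\in B$, of norm at most $\Lambda$,
with the following property. For every $q\in\overline B(c,r)$ there is
$w(q)\in\R^N$ with $\|w(q)\|\le\Lambda$ and
$$\|T_pw(q)-X_q(p)\|\le\delta\quad\mbox{for all }p\in B.$$
\end{definition}

Our algorithms evaluate the maps $T_p$, but never the map $w$.

\begin{proposition}\label{models}
Let $0<\delta\le1/2$. There is a $\delta$-model, whose maps $T_p$ are
computed in ${\rm poly}(N,\dim M)$ operations, such that:
\begin{itemize}
\item[\rm(i)] $N,\Lambda\le C\ln^m(2/\delta)$ if $M$ comes from
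$\mathcal F$;
\item[\rm(ii)] $N\le2(\dim M+1)^2$ and $\Lambda\le C$ if $M$ is
Euclidean or the player is of type H.
\end{itemize}
The constant $C$ depends only on $\mathcal F$ and $r$.
\end{proposition}

\pf (i) Let $l=\dim M\le m$, and choose an orthonormal frame
$e_1,\dots,e_l$ at $c$. For $v\in[-1,1]^l$ put
$y(v)=\exp_c(r\sum_jv_je_j)$. These points cover $\overline B(c,r)$. For
$p\in B$ and a unit vector $e\in T_pM$, consider
$$F(v)=\langle e,\log_py(v)\rangle .$$
The maps $\exp$ and $\log$ are analytic, so $F$ is jointly analytic in
$v$ and in the parameters $c,e_1,\dots,e_l,p,e$. After applying an
isometry we may assume that $c\in\Omega_0$, and then the parameters
range over a compact set. Hence all the functions $F$ extend
holomorphically, with a common bound $C_0$, to a common complex
neighborhood of $[-1,1]^l$. This neighborhood contains the product of
$l$ Bernstein ellipses of some parameter $\beta>1$.

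Let $I_j$ denote polynomial interpolation in the variable $v_j$ at the
$\ell+1$ Chebyshev points. By \cite[Theorems 8.2 and 15.2]{Tre}, the
operator $I_j$ has norm at most $1+\frac2\pi\ln(\ell+1)\le\ell+1$ for
the supremum norm on the cube, and
$\|F-I_jF\|_\infty\le4C_0\beta^{-\ell}/(\beta-1)$. From
${\rm id}-I_1\cdots I_l=\sum_jI_1\cdots I_{j-1}({\rm id}-I_j)$ we get
$$\|F-I_1\cdots I_lF\|_\infty\le
l(\ell+1)^{l-1}\frac{4C_0\beta^{-\ell}}{\beta-1}.$$
This is at most $\delta$ for some $\ell=O(\ln(2/\delta))$.

Let $v^1,\dots,v^N$, with $N=(\ell+1)^l$, be the points of the
interpolation grid. Define
$$T_pw=\sum_{j=1}^Nw_j\log_py(v^j).$$
For $q=y(v)$, let $w(q)$ be the vector of the values at $v$ of the
Lagrange basis polynomials. Since $e$ was arbitrary, we have
$\|T_pw(q)-\log_pq\|\le\delta$. Finally, $\|w(q)\|\le\|w(q)\|_1\le N$
and $\|T_p\|\le\sqrt N\,(2G+r\sqrt l)$.

(ii) In the Euclidean case take $w(q)=(1,q-c)$ and
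$T_p(v_0,v)=v-v_0(p-c)$.

For type H, let $\mathbf F$ be the real, complex or quaternionic
numbers, and let $J={\rm diag}(-1,1,\dots,1)$. Points of $M$ are vectors
$x\in\mathbf F^{l+1}$ with $x^*Jx=-1$, up to right multiplication by
unit scalars, and $\cosh d(x,y)=|x^*Jy|$; see \cite[Chapter II.10]{BH}.
By a Gram--Schmidt change of basis we may assume that
$c=(1,0,\dots,0)$. The Euclidean norm of $x$ then satisfies
$|x|^2=\cosh(2d(c,x))$.

Identify $\R^N$ with the Hermitian matrices $Y$, with the Frobenius
norm. Let $T_xY$ be minus the gradient of the function
$x\mapsto\frac12x^*JYJx$ on $M$, and let $w(y)=yy^*$. For $Y=w(y)$ this
function is $\Psi_y$, so $T_xw(y)=X_y(x)$ exactly. Moreover,
$\|w(y)\|=|y|^2\le\cosh2$ on $\overline B(c,1)$.

Unit speed geodesics have the form $x(s)=x\cosh s+u\sinh s$, and the
derivative of our function along $x(s)$ at $s=0$ is
${\rm Re}(u^*JYJx)$. This gives an explicit formula for $T_x$. For
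$x\in B$, the norms $|x|$ and $|x(1)|$ are bounded by an absolute
constant. So is $|u|$, and hence $\|T_x\|$. \fin

A vector $v\in\R^N$ defines the field $p\mapsto T_pv$. If $v$ is a
positive combination of vectors $w(q)$, this field is nearly minus the
gradient of a strongly convex function, and descent finds an approximate
zero. The next result shows that every failure of descent can be turned
into a linear inequality.

\begin{proposition}\label{test}
Let $0<\sigma\le1$, and consider a $\delta$-model with
$\delta=\sigma/(8\zeta)$. Given $z=(a,v)\in\R\times\R^N$, one can do one
of the following in ${\rm poly}(N,\dim M,\ln(2/\sigma))$ operations:
\begin{itemize}
\item[\rm(i)] {\rm reject} $z$: produce a linear functional $h$ with
$\|h\|\le2(\Lambda+G)$, $h(z)\ge0$ and
$$h(1,w(q))\le-\frac\sigma{4\zeta}\quad\mbox{for all }q\in D;$$
\item[\rm(ii)] {\rm accept} $z$: produce $x\in B$ and $p\in D$ with
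$\|T_xv\|\le a\sigma$ and $d(x,p)\le9\sigma$.
\end{itemize}
\end{proposition}

\pf Functionals are written in the variable $(a',v')$. If $a\le0$,
reject with $h=-a'$. Assume from now on that $a>0$.

{\bf Step 1.} Put $x_0=c$ and $u_0=T_cv/a$. If $\|u_0\|>G$, let
$e=u_0/\|u_0\|$ and reject with
$$h=\langle e,T_cv'\rangle-Ga'.$$
Indeed, $h(z)>0$, while $h(1,w(q))\le\psi'(r)+\delta-G=\delta-1$ for
$q\in D$.

{\bf Step 2.} Let $\kappa=1-1/(2\zeta)$. As long as $\|u_j\|>\sigma$,
put
$$x_{j+1}=\exp_{x_j}(u_j/\zeta),\qquad u_{j+1}=T_{x_{j+1}}v/a,$$
and check that $\|u_{j+1}\|\le\kappa\|u_j\|$. If all earlier checks have
succeeded, then $d(c,x_{j+1})\le\zeta^{-1}\sum_{i\le j}\kappa^iG\le2G$.
Thus $x_{j+1}\in B$, and $u_{j+1}$ is well defined.

Suppose that the check fails. Let $\tau$ be the parallel transport from
$x_{j+1}$ to $x_j$, let $e=\tau u_{j+1}/\|u_{j+1}\|$, and reject with
$$h=\big\langle e,\ \tau T_{x_{j+1}}v'-T_{x_j}v'+a'u_j\big\rangle
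-\kappa\|u_j\|a'.$$
We have $h(z)=a(\|u_{j+1}\|-\kappa\|u_j\|)>0$. For $q\in D$, integration
of (\ref{hess}) along the geodesic from $x_j$ to $x_{j+1}$ gives
$$\tau X_q(x_{j+1})-X_q(x_j)=-\zeta^{-1}Hu_j,$$
where $H$ is symmetric with spectrum in $[1,\zeta]$. Since
$\|u_j-\zeta^{-1}Hu_j\|\le(1-1/\zeta)\|u_j\|$, it follows that
$$h(1,w(q))\le2\delta-\frac{\|u_j\|}{2\zeta}\le-\frac\sigma{4\zeta}.$$
If no check fails, then after at most $2\zeta\ln(G/\sigma)+1$ steps we
reach $x\in B$ with $\|T_xv\|\le a\sigma$.

{\bf Step 3.} Suppose that $d(x,C)>3\sigma$ for $C=K$ or for
$C=\overline B(c,r)$. Take $e$ from (\ref{sep}) and reject with
$$h=\langle e,T_xv'\rangle+\sigma a'.$$
Then $h(z)\ge0$. Since $\omega\ge1$, we have
$h(1,w(q))\le-3\sigma+\delta+\sigma\le-\sigma$ for $q\in D$.

Otherwise let $y=P_K(x)$, and let $p$ be the projection of $y$ onto
$\overline B(c,r)$. This point lies on the geodesic from $c$ to $y$, so
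$p\in D$. Moreover, $d(x,y)\le3\sigma$ and $d(y,p)\le6\sigma$, and we
accept. In all cases the bound on $\|h\|$ is immediate from the formula
for $h$. \fin

\section{Equilibria on Hadamard manifolds: certificates and
computation}\label{results}

We return to $n$ players. Given ${\bf c}\in\bK$ and $r\ge1$, let
$$D_i=K_i\cap\overline B(c_i,r),\qquad\bD=D_1\times\dots\times D_n .$$
As before, $r=1$ if some player is of type H. The objects of Section
\ref{linear} now depend on $i$. We write $G$, $\zeta$ and $\Lambda$ for
their largest values over the players.

\medskip
\noindent 4.1. {\bf Arbitrary vector fields; coarse correlated
equilibria.} The first result makes no assumption on the field apart
from boundedness.

\begin{theorem}\label{cert}
Let $r$ be fixed, let every player be of type A or H, and let $V$ be a
field on $\bD$ with $\|V\|\le1$. Given $0<\eps<1$, one computes in
${\rm poly}(\dim\bM,\ln(2/\eps))$ operations profiles
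$\bp^1,\dots,\bp^S\in\bD$ and probability weights $\lambda_s$ such that
\begin{equation}\label{weighted}
\sum_s\lambda_s\big\langle V_i(\bp^s),X_{q_i}(p^s_i)\big\rangle\ge-\eps
\quad\mbox{for all }q_i\in D_i,\ i\in\{1,\dots,n\}.
\end{equation}
If all the $M_i$ come from $\mathcal F$, then $V$ is evaluated
$O(n^2\ln^{2m+1}(2n/\eps))$ times.
\end{theorem}

\pf Put
$$\sigma=\frac\eps{33\zeta},\quad\delta=\frac\sigma{8\zeta},\quad
\gamma=\frac\sigma{4\zeta},\quad b=n(3G\zeta+2),\quad
\theta=\frac\eps{3b},\quad\eta_0=\frac{\eps\theta\gamma}{12b}.$$
For each player take the $\delta$-model $T^i,w_i$ of Proposition
\ref{models}, of size $N_i$. We work in the space
$Z=\prod_i(\R\times\R^{N_i})$.

{\bf Step 1.} {\it The procedure.} Given $z=(a_i,v_i)_i\in Z$, apply
Proposition \ref{test} to each block. If some block is rejected, return
the corresponding functional, regarded as a functional on $Z$.

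Otherwise we obtain points $x_i$ and a profile $\bp\in\bD$, and we call
the step {\it productive}. Evaluate $V(\bp)$, let $\xi_i$ be the
parallel transport of $V_i(\bp)$ from $p_i$ to $x_i$, and return
$$h(z')=\sum_{i=1}^n\big(\langle\xi_i,T^i_{x_i}v_i'\rangle+\sigma
a_i'\big).$$
In both cases $h(z)\ge0$ and $\|h\|\le A:=2\sqrt n\,(\Lambda+G)$.
Proposition \ref{ellipsoid} thus provides returned functionals $h_s$ and
probability weights $\nu_s$ with
$$\Big\|\sum_s\nu_sh_s\Big\|\le\frac{\eta_0}{\sqrt n\,(1+\Lambda)}.$$
Let $\mathcal P$ be the set of productive steps, and let
$W=\sum_{s\in\mathcal P}\nu_s$. We output the profiles $\bp^s$,
$s\in\mathcal P$, with the weights $\lambda_s=\nu_s/W$.

{\bf Step 2.} {\it The weight of the productive steps.} Fix $i$ and
$q_i\in D_i$, and put $q_j=c_j$ for $j\ne i$. Let $z^*\in Z$ have the
$i$-th block $(1,w_i(q_i))$, and the blocks $\theta(1,w_j(q_j))$ for
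$j\ne i$. Then $\|z^*\|\le\sqrt n(1+\Lambda)$, so
\begin{equation}\label{dual}
\sum_s\nu_sh_s(z^*)\ge-\eta_0 .
\end{equation}
If $s\notin\mathcal P$, then $h_s(z^*)\le-\theta\gamma$. If
$s\in\mathcal P$, then for every $j$
\begin{equation}\label{term}
\big|\langle\xi^s_j,T^j_{x_j^s}w_j(q_j)\rangle+\sigma\big|\le
3G\zeta+\delta+\sigma\le b/n,
\end{equation}
so that $h_s(z^*)\le b$. Hence (\ref{dual}) gives
$Wb-(1-W)\theta\gamma\ge-\eta_0$. Since $\eta_0\le\theta\gamma/2$ and
$\theta\gamma\le b$, we conclude that $W\ge\theta\gamma/(4b)>0$.

{\bf Step 3.} {\it Conclusion.} The terms of (\ref{dual}) with
$s\notin\mathcal P$ are non-positive. Dropping them and dividing by $W$,
we get
$$\sum_{s\in\mathcal P}\lambda_sh_s(z^*)\ge-\frac{4b\eta_0}{\theta\gamma}
=-\frac\eps3 .$$
By (\ref{term}), the blocks $j\ne i$ contribute at most
$\theta b=\eps/3$ to each $h_s(z^*)$. By the definition of a model, by
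(\ref{hess}) and by $d(x_i^s,p_i^s)\le9\sigma$, the $i$-th block
contributes at most
$$\langle V_i(\bp^s),X_{q_i}(p_i^s)\rangle+\delta+9\zeta\sigma+\sigma
\le\langle V_i(\bp^s),X_{q_i}(p_i^s)\rangle+\frac\eps3 .$$
This proves (\ref{weighted}).

The dimension of $Z$ and the bound $\Lambda$ are polynomial in $\dim\bM$
and $\ln(2/\eps)$, and the logarithmic factor in Proposition
\ref{ellipsoid} is $O(\ln(2n/\eps))$. If all the $M_i$ come from
$\mathcal F$, then $\dim Z=O(n\ln^m(2/\eps))$. The bounds on the cost
follow. \fin

We say that $({\bf f},\bK)$ is a {\it convex game with subgradient
field} $V$ if
\begin{equation}\label{subgrad}
f_i(q_i,\bp_{-i})\ge f_i(\bp)+\langle V_i(\bp),\log_{p_i}q_i\rangle
\quad\mbox{for all }\bp\in\bK,\ q_i\in K_i\mbox{ and all }i.
\end{equation}
For the games of class $\mathcal K_{({\bf K,U,M})}$ in \cite{K14}, any
selection of the diagonal Clarke subdifferential is such a field.

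\begin{theorem}\label{cce}
Let $r\ge1$ be fixed, and let all players be of type A, with
${\rm diam}\,K_i\le r$. Let $({\bf f},\bK)$ be a convex game with
subgradient field $V$, $\|V\|\le L$. Given $0<\eps<1$, one computes in
${\rm poly}(\dim\bM,\ln(2/\eps))$ operations an $\eps L$-coarse
correlated equilibrium, that is, profiles $\bp^s\in\bK$ and probability
weights $\lambda_s$ with
$$\sum_s\lambda_sf_i(\bp^s)\le\sum_s\lambda_sf_i(q_i,\bp^s_{-i})+\eps L
\quad\mbox{for all }q_i\in K_i,\ i\in\{1,\dots,n\}.$$
\end{theorem}

\pf Take ${\bf c}=\bo$. Then $\bD=\bK$ and $X_{q_i}(p_i)=\log_{p_i}q_i$.
Apply Theorem \ref{cert} to $V/L$, and average (\ref{subgrad}). \fin

\noindent 4.2. {\bf Strongly monotone fields; local case.} From now on
$r=1$. A family of profiles $\bp^s\in\bD$ with probability weights
$\lambda_s$ is an {\it $\eps$-certificate} for $V$ if
$$\sum_s\lambda_s\Phi_V(\bp^s,\bq)\ge-\eps\quad\mbox{for all }
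\bq\in\bD .$$
When players of type H are present, the inequalities (\ref{weighted}) do
not add up to a certificate, because each such player has its own
multiplier $\omega$. We remove the multipliers one player at a time.

\begin{theorem}\label{local}
Let $k$ be fixed. Assume that at most $k$ players are of type H and that
the others are of type A. Let $V$ be $\mu$-monotone on $\bD$, with
$0<\mu\le1$ and $\|V\|\le1$. Given $0<\eps<1$, one computes an
$\eps$-certificate in ${\rm poly}(\dim\bM,\ln(2/(\mu\eps)))$ operations.
\end{theorem}

\pf We use induction on $k$. If no player is of type H, apply Theorem
\ref{cert} with accuracy $\eps/n$ and add the $n$ inequalities.

Otherwise write $\bD=D'\times\bD''$ and $V=(V',V'')$, where $D'$ belongs
to a player of type H. Put $\eta=10^{-4}\mu\eps^2$.

{\bf Step 1.} {\it The reduced field.} For $p\in D'$, the field
$V''(p,\cdot)$ is $\mu$-monotone on $\bD''$. By induction, we can
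compute an $\eta$-certificate for it, with profiles ${\bf y}^j(p)$ and
weights $\nu_j(p)$. (If there are no other players, $\bD''$ is a point
and the certificate is trivial.) Define
$$U(p)=\sum_j\nu_j(p)\,V'(p,{\bf y}^j(p)).$$
The algorithm is deterministic, so $U$ is a well-defined field on $D'$,
with $\|U\|\le1$. For $p,q\in D'$ and ${\bf y}\in\bD''$, the certificate
gives
\begin{equation}\label{reduce}
\sum_j\nu_j(p)\,\Phi_V\big((p,{\bf y}^j(p)),(q,{\bf y})\big)\ge
\Phi_U(p,q)-\eta .
\end{equation}
Write the $\mu$-monotonicity of $V$ for the pairs $(p,{\bf y}^j(p))$ and
$(q,{\bf y}^{j'}(q))$, and average with the weights
$\nu_j(p)\nu_{j'}(q)$. Using (\ref{reduce}) twice, we obtain
\begin{equation}\label{almost}
\Phi_U(p,q)+\Phi_U(q,p)\le-\mu\,d^2(p,q)+2\eta .
\end{equation}

{\bf Step 2.} {\it Concentration.} Apply Theorem \ref{cert} to the
one-player field $U$, with accuracy $\eta$. We get points $p^s\in D'$
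and weights $\lambda_s$ such that
\begin{equation}\label{outer}
\sum_s\lambda_s\,\omega(d(p^s,q))\,\Phi_U(p^s,q)\ge-\eta\quad\mbox{for
all }q\in D'.
\end{equation}
The diameter of $D'$ is at most $2$. On $[0,2]$ we have $1\le\omega\le7$
and $0\le\omega'\le11$.

Put $q=p^{s'}$ in (\ref{outer}) and average with the weights
$\lambda_{s'}$. The factor $\omega_{ss'}=\omega(d(p^s,p^{s'}))$ is
symmetric in $s$ and $s'$. Therefore, by (\ref{almost}),
\begin{align*}
-2\eta&\le\sum_{s,s'}\lambda_s\lambda_{s'}\omega_{ss'}
\big(\Phi_U(p^s,p^{s'})+\Phi_U(p^{s'},p^s)\big)\\
&\le-\mu\sum_{s,s'}\lambda_s\lambda_{s'}d^2(p^s,p^{s'})+14\eta .
\end{align*}
Hence one of the points $p^{s'}$, say $\hat p$, satisfies
$\sum_s\lambda_sd(p^s,\hat p)\le4\sqrt{\eta/\mu}$.

{\bf Step 3.} {\it Removal of the multiplier.} We have $|\Phi_U|\le2$
and $|\omega(d(p^s,q))-\omega(d(\hat p,q))|\le11\,d(p^s,\hat p)$. Thus
(\ref{outer}) implies
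$$\omega(d(\hat p,q))\sum_s\lambda_s\Phi_U(p^s,q)\ge
-\eta-88\sqrt{\eta/\mu}.$$
Since $\omega\ge1$, the same lower bound holds for
$\sum_s\lambda_s\Phi_U(p^s,q)$. By (\ref{reduce}), the profiles
$(p^s,{\bf y}^j(p^s))$ with weights $\lambda_s\nu_j(p^s)$ form a
certificate for $V$ with error $2\eta+88\sqrt{\eta/\mu}\le\eps$.

We have used polynomially many operations and polynomially many calls to
the algorithm for $k-1$, with accuracy $\eta$. Since
$\ln(2/(\mu\eta))=O(\ln(2/(\mu\eps)))$, the total cost is polynomial for
each fixed $k$. \fin

\noindent 4.3. {\bf Monotone fields; global case.} We can now prove the
main result.

\begin{theorem}\label{main}
Let $k$ be fixed. Assume that at most $k$ players are of type H, that
the others are of type A, and that ${\rm diam}\,\bK\le R$ with $R\ge1$.
Let $V$ be a monotone field on $\bK$ with $\|V\|\le L$. Given
$0<\eps<1$, one computes in
$${\rm poly}\big(\dim\bM,\ R,\ \ln(2/\eps)\big)$$
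operations a profile $\bp\in\bK$ lying within distance $\eps$ of some
$\bar\bp\in\bK$ such that
\begin{equation}\label{goal}
\langle V(\bq),\log_\bq\bar\bp\rangle\le\eps L\,d(\bq,\bar\bp)
\quad\mbox{for all }\bq\in\bK .
\end{equation}
In particular:
\begin{itemize}
\item[\rm(i)] $\langle V(\bq),\log_\bq\bp\rangle\le\eps L(R+1)$ for all
$\bq\in\bK$;
\item[\rm(ii)] if $V$ is $\mu$-monotone with $\mu>0$ and $\bp^*$ is a
solution for $V$, then $d(\bp,\bp^*)\le\eps(1+2L/\mu)$.
\end{itemize}
\end{theorem}

\pf We may assume that $L=1$. Let $V_t$ and $\bp(t)$ be as in
Proposition \ref{path}, with base point $\bo$.

{\bf Step 1.} {\it If $\eps/R\le t\le2$ and we know ${\bf c}\in\bK$ with
$d({\bf c},\bp(t))\le1$, then we can compute a point of $\bK$ within
$\eps/2$ of $\bp(t)$.}

Form $\bD$ with center ${\bf c}$ and $r=1$; then $\bp(t)\in\bD$. The
field $V_t/(3R)$ has norm at most $1$ and is $t/(3R)$-monotone. By
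Theorem \ref{local} we obtain a $t\alpha^2$-certificate
$(\bp^s,\lambda_s)$ for $V_t$, where $\alpha=\eps/6$. Its cost is
${\rm poly}(\dim\bM,\ln(2R/\eps))$.

For $\bq\in\bK$ put $E(\bq)=(\sum_s\lambda_sd^2(\bp^s,\bq))^{1/2}$.
Testing the certificate at $\bp(t)$ and using (\ref{strong}), we get
$E(\bp(t))\le\alpha$. So some $\bp^s$ is within $\alpha$ of $\bp(t)$,
and for this point $E(\bp^s)\le2\alpha$. Let $\hat\bp$ minimize $E$
among the points $\bp^s$. By Minkowski's inequality,
$$d(\hat\bp,\bp(t))\le E(\hat\bp)+E(\bp(t))\le3\alpha=\eps/2 .$$

{\bf Step 2.} {\it Continuation.} Put $t_0=2$ and
$$t_{j+1}=\max\Big\{\frac\eps R,\ \Big(1-\frac1{4R}\Big)t_j\Big\}.$$
By Proposition \ref{path}, $d(\bo,\bp(t_0))\le1/2$ and
$d(\bp(t_j),\bp(t_{j+1}))\le1/2$. We may therefore apply Step 1 for
$t_0$ with ${\bf c}=\bo$, and then for each $t_{j+1}$ with ${\bf c}$
equal to the point computed for $t_j$. After $O(R\ln(2R/\eps))$ rounds
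we reach $t=\eps/R$. Let $\bp$ be the last computed point, and let
$\bar\bp=\bp(\eps/R)$. Then (\ref{goal}) is the third inequality of
Proposition \ref{path}.

Assertion (i) follows since $\log_\bq$ is $1$-Lipschitz. For (ii), let
$\bq$ be the midpoint of $\bar\bp$ and $\bp^*$, and let
$v=\log_\bq\bar\bp=-\log_\bq\bp^*$. By (\ref{strong}) and (\ref{goal}),
$$\mu\|v\|^2\le\langle V(\bq),v\rangle\le\eps L\|v\|,$$
so $d(\bar\bp,\bp^*)=2\|v\|\le2\eps L/\mu$. \fin

\begin{remark}\rm
(a) The dependence on $R$ cannot be made logarithmic, as it is in
Euclidean spaces. This is already so for convex minimization on
hyperbolic spaces; see Criscitiello and Boumal \cite{CB}.

(b) The strategy sets need not have interior points. They enter only
through the projections $P_{K_i}$.
\end{remark}

\noindent 4.4. {\bf Nash equilibria and fixed points.} In this
subsection the players and the set $\bK$ are as in Theorem \ref{main}.

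\begin{corollary}\label{nash}
Let $({\bf f},\bK)$ be a convex game with a monotone subgradient field
$V$. Assume that $\|V\|\le L$ and that every $f_i$ is $L$-Lipschitz on
$\bK$. Then an $\eps$-Nash equilibrium is computed in
${\rm poly}(\dim\bM,R,\ln(2+L/\eps))$ operations.
\end{corollary}

\pf Apply Theorem \ref{main} with an accuracy $\eps'$. Fix $i$ and
$q_i\in K_i$. Let $\gamma:[0,1]\to K_i$ be the geodesic from $\bar p_i$
to $q_i$, and put $\varphi(s)=f_i(\gamma(s),\bar\bp_{-i})$. This
function is Lipschitz. By (\ref{subgrad}), at every $s\in(0,1)$ where it
is differentiable,
$$\varphi'(s)=\langle V_i(\gamma(s),\bar\bp_{-i}),\dot\gamma(s)\rangle .$$
Inequality (\ref{goal}) with $\bq=(\gamma(s),\bar\bp_{-i})$ now gives
$\varphi'(s)\ge-\eps'LR$. After integration, $\bar\bp$ is an
$\eps'LR$-Nash equilibrium. Hence $\bp$ is an $\eps'L(R+2)$-Nash
equilibrium, and we take $\eps'=\min\{1/2,\ \eps/(L(R+2))\}$. \fin

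\begin{corollary}\label{fixed}
Let $F:\bK\to\bK$ be a map whose evaluation counts as one operation, and
let $0<\eps<1$.
\begin{itemize}
\item[\rm(i)] If $F$ is non-expansive, a profile $\bp$ with
$d(\bp,F(\bp))\le\eps$ is computed in ${\rm poly}(\dim\bM,R,\ln(2/\eps))$
operations.
\item[\rm(ii)] If $F$ is a $(1-\rho)$-contraction, its fixed point is
located to within $\eps$ in ${\rm poly}(\dim\bM,R,\ln(2/(\rho\eps)))$
operations.
\end{itemize}
\end{corollary}

\pf Let $\rho=0$ in case (i), and put $V(\bp)=-\log_\bp F(\bp)$, so that
$\|V\|\le R$. For $\bp\ne\bq$, consider the geodesics on $[0,1]$ from
$\bp$ to $F(\bp)$ and from $\bq$ to $F(\bq)$. The distance between them
is convex, so its derivative at $0$ satisfies
$$\frac{\Phi_V(\bp,\bq)+\Phi_V(\bq,\bp)}{d(\bp,\bq)}\le
d(F(\bp),F(\bq))-d(\bp,\bq)\le-\rho\,d(\bp,\bq).$$
Thus $V$ is $\rho$-monotone, and every fixed point of $F$ is a solution
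for $V$. Assertion (ii) follows from Theorem \ref{main} (ii).

For (i), apply Theorem \ref{main} with accuracy $\eps'=\eps/(R+2)$. If
$F(\bar\bp)\ne\bar\bp$, divide (\ref{goal}) by $d(\bq,\bar\bp)$, and let
$\bq$ tend to $\bar\bp$ along the geodesic from $F(\bar\bp)$. Since $V$
is continuous, we get $d(\bar\bp,F(\bar\bp))\le\eps'R$. Therefore
$d(\bp,F(\bp))\le\eps'(R+2)$. \fin

\begin{remark}\rm
Under the hypothesis $(H_{\bf K}^{\alpha,\rho})$ of
\cite[Theorem 4.4]{K14}, the map
$$A^{\bf f}_\alpha(\bp)=P_\bK\big(\exp_\bp(-\alpha\,\partial_C^\Delta{\bf
f}(\bp))\big)$$
is a $(1-\rho)$-contraction of $\bK$, and its fixed point is the unique
Nash--Stampacchia equilibrium. The estimate proved there requires about
$\rho^{-1}\ln(R/(\rho\eps))$ iterations. Corollary \ref{fixed} (ii) uses
the same map, at a cost polynomial in $\ln(1/\rho)$. Convexity of the
losses is not needed here.
\end{remark}

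\section{Examples}\label{examples}

\begin{example}\rm
Fix $l\ge2$. Let $M$ be the cone of symmetric positive definite
$l\times l$ matrices, with the metric ${\rm tr}(X^{-1}UX^{-1}V)$. It is
a homogeneous Hadamard manifold, so we may take $\mathcal F=\{(M,M)\}$.
The function ${\rm tr}(X^{-1})$ is convex and $\ln\det X$ is affine
along geodesics; see \cite[\S\,6]{K14}.

Let $K_1,\dots,K_n$ be closed geodesic balls contained in
$\{\det X\ge1\}$. Choose $A_i\in M$ and numbers $a_{ij}=a_{ji}\ge0$ and
$b_{ij}\ge0$. Put
$$u_{ij}({\bf X})=b_{ij}\,{\rm tr}(X_i^{-1})\ln\det X_j,$$
$$f_i({\bf X})=d(X_i,A_i)+\sum_{j\ne i}\big(a_{ij}\,d(X_i,X_j)
+u_{ij}({\bf X})-u_{ji}({\bf X})\big).$$
Let $V_i$ be the gradient of $f_i$ in $X_i$, where a distance between
two equal points contributes zero.

The distance terms give a subgradient of the jointly convex function
$\sum_id(X_i,A_i)+\sum_{i<j}a_{ij}d(X_i,X_j)$, hence a monotone field.
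Each $u_{ij}$ is convex in $X_i$ and affine in $X_j$ on $\bK$. It
contributes the field $({\rm grad}_iu_{ij},-{\rm grad}_ju_{ij})$, which
is monotone, as one sees by adding the four gradient inequalities at two
profiles. So Corollary \ref{nash} applies, with a cost polynomial in $n$.
The losses are in general not differentiable, so the iteration of
\cite[Theorem 4.4]{K14} is not available for this game. \fin
\end{example}

\begin{example}\rm
Let $n\ge3$ players be arranged in a cycle, each with a compact convex
subset $K_i$ of the Poincar\'e half-plane. Given isometries $g_i$ and
$h_i$, let $m_i(\bp)$ be the midpoint of $g_i(p_{i-1})$ and
$h_i(p_{i+1})$, and let $f_i(\bp)=d^2(p_i,m_i(\bp))$.

The best response of player $i$ is $F_i(\bp)=P_{K_i}(m_i(\bp))$, so the
Nash equilibria are the fixed points of $F=(F_1,\dots,F_n)$. By the
convexity of the distance,
$$d^2(F_i(\bp),F_i(\bq))\le\tfrac12d^2(p_{i-1},q_{i-1})
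+\tfrac12d^2(p_{i+1},q_{i+1}).$$
Summing over $i$ shows that $F$ is non-expansive; it need not be a
contraction. Corollary \ref{fixed} (i) gives a profile in which every
player is within $\eps$ of the best response, in
${\rm poly}(n,R,\ln(2/\eps))$ operations. \fin
\end{example}

\end{document}
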